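\documentclass[a4paper,UKenglish]{lipics-v2019}

\title{A Short Proof of the Droste--Gastin Theorem on Aperiodic Weighted Automata}
\author{Claude}
\date{Autonomous unpublished manuscript}
\titlerunning{A Short Proof of the Droste--Gastin Theorem}

\nolinenumbers
\hideLIPIcs

\usepackage{amsmath,amssymb,xspace}

\newcommand{\A}{\mathcal{A}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\R}{\mathsf{R}}
\newcommand{\FO}{\ensuremath{\mathsf{FO}}\xspace}
\newcommand{\wFO}{\ensuremath{\mathsf{wFO}}\xspace}
\newcommand{\zero}{\mathbf{0}}
\newcommand{\ite}[3]{{#1}\,?\,{#2}:{#3}}
\newcommand{\Sum}[1]{{\textstyle\sum_{#1}}}
\newcommand{\Prod}[1]{{\textstyle\prod_{#1}}}
\newcommand{\multiset}[1]{\{\!\{#1\}\!\}}
\newcommand{\sem}[1]{[\![#1]\!]}
\newcommand{\usem}[1]{\{\!|#1|\!\}}
\newcommand{\pos}{\mathsf{pos}}
\newcommand{\wt}{\mathsf{wt}}

\begin{document}

\maketitle

\begin{abstract}
  Sch\"utzenberger, McNaughton and Papert characterized the first-order
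  definable languages by aperiodicity. Droste and Gastin proved a quantitative
  version: weighted first-order logic and two of its fragments capture the
  aperiodic weighted automata of polynomial ambiguity, of finite ambiguity, and
  without ambiguity, respectively. We give a short proof of all three
  equivalences, for arbitrary sets of weights. It describes a run by the first
  and last occurrence of each transition, and it translates formulas by one
  explicit construction on an aperiodic monoid. The two fragments then follow
  by counting. The only result taken for granted is the classical theorem on
  languages.
\end{abstract}

\section{Introduction}\label{sec:intro}

A language of finite words is definable in first-order logic exactly when a
finite aperiodic monoid recognizes it. This goes back to Sch\"utzenberger
\cite{Sch65} and to McNaughton and Papert \cite{MP71}. Droste and Gastin
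\cite{DG19} found a counterpart for weighted automata. The purpose of this paper
is to derive their theorem from the classical one by a short argument.

Weighted automata \cite{Sch61a} attach a quantity, such as a cost or a
probability, to each transition. They correspond to a weighted monadic
second-order logic \cite{DG07}. Gastin and Monmege \cite{GM18} gave both
formalisms an \emph{abstract semantics}, which maps a word to a multiset of
weight sequences. Values in a semiring, averages or discounted sums are obtained
by applying a function to this multiset. An equivalence for the abstract
semantics therefore holds in all these settings at once. For the first-order
fragment \wFO of the logic, the result reads as follows.

\begin{theorem}[Droste and Gastin \cite{DG19}]\label{thm:main}
  Fix an alphabet $\Sigma$ and any set $\R$ of weights. For each function
  $f\colon\Sigma^+\to\N\langle\R^+\rangle$, the following hold with respect to
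  the abstract semantics.
  \begin{enumerate}
    \item Some aperiodic polynomially ambiguous weighted automaton computes $f$
    iff some \wFO sentence defines $f$.
    \item Some aperiodic finitely ambiguous weighted automaton computes $f$ iff
    some \wFO sentence without first-order sums defines $f$.
    \item Some aperiodic unambiguous weighted automaton computes $f$ iff some
    \wFO sentence with neither binary nor first-order sums defines $f$.
  \end{enumerate}
\end{theorem}

The proof in \cite{DG19} has three substantial parts, and we replace each of
them.

The first translates automata into formulas \cite[Section~6]{DG19}. It treats
unambiguous automata, and then cuts a general run at the transitions between
strongly connected components, with separate formulas for the different kinds of
pieces. We observe that the first and the last occurrence of a transition in an
accepting run determine all its other occurrences, by a single first-order
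formula. Hence the usual B\"uchi--Elgot--Trakhtenbrot description of a run
\cite{Bue60,Elg61,Tra61} can be used after all, with two first-order variables
in place of each set variable.

The second decomposes a finitely ambiguous automaton into unambiguous ones while
preserving aperiodicity \cite[Section~4]{DG19}. We need no construction on
automata here. Once runs are tuples of positions, first-order logic can select
the least tuple, then the next one, and so on. The decomposition becomes a
corollary.

The third translates formulas into automata \cite[Section~7]{DG19}. For a
product $\Prod{x}$, the automaton guesses truth values and verifies the guesses
with two sets of states, and its aperiodicity is the most delicate point of
\cite{DG19}. Our automaton stores the images in an aperiodic monoid of the prefix
already read and of the suffix still to be read. Its runs are described by two
equations, which reduce aperiodicity to the pigeonhole principle. Nor do we have
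to track ambiguity, since the abstract semantics already determines the number
of accepting runs.

\smallskip\noindent
\textbf{Related work}.
We know of no proof of all of Theorem~\ref{thm:main} other than the original
one. The closest earlier work besides \cite{DG19} concerns part~3, which is in
essence a statement on letter-to-letter transductions. Boja\'nczyk \cite{Boj14}
and Filiot, Gauwin and Lhote \cite{FGL19} showed that order-preserving
first-order transductions correspond to aperiodic transducers. Computing an
output from a prefix, a letter and a suffix is the principle of
Sch\"utzenberger's bimachines \cite{Sch61b,RS95}. In the absence of sums, our
automaton in Section~\ref{sec:wfo2wa} is the usual transducer of a bimachine.

From \cite{DG19} we keep two ideas: recognizing a transition by testing the
factors on either side of it, and recording in the state which summation
variables have been placed, so that one can pump away from them.
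Lemma~\ref{lem:loops} is the easy half of a classical criterion for polynomial
ambiguity \cite{IR86,WS91}. The normal form of Lemma~\ref{lem:nf} is routine; a
version over semirings is \cite[Lemma~3.3]{tCG26}, and see also \cite{AP21}.
Lexicographic selection was applied to runs in \cite{SdS10,DG19}, whereas we
apply it to tuples of positions.

Gallot, Lhote and Nguyen \cite{GLN26} showed that monadic second-order set
queries of polynomial growth can be reparameterized by tuples of positions; see
\cite{Boj22,NP25} for queries with first-order free variables.
Claim~\ref{claim:decode} is in this spirit. It is explicit and first-order, but
makes no attempt to minimize the length of the tuples.

Without aperiodicity, the degrees of ambiguity were characterized logically by
Kreutzer and Riveros \cite{KR13}. Building on \cite{DG19}, Nevatia and Monmege
\cite{NM23} treated unrestricted products, and ten Cate and Gastin \cite{tCG26}
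obtained a temporal logic equivalent to \wFO.

\section{Preliminaries}\label{sec:prelim}

Alphabets are finite. For a word $w=a_1\cdots a_n$, we put
$\pos(w)=\{1,\ldots,n\}$ and $w[i,j]=a_i\cdots a_j$, which is empty if $j<i$.
The formulas of first-order logic (\FO) over $\Sigma$ are built from $\top$,
$P_a(x)$ for $a\in\Sigma$, and $x\leq y$, using boolean connectives and
quantifiers over positions. Sentences are also evaluated on the empty word,
which has no positions. A \emph{valuation} in $w$ is a map $\sigma$ from a finite
set of variables to $\pos(w)$. The notation $w,\sigma\models\varphi$ presupposes
that $\sigma$ is defined on the free variables of $\varphi$.

A finite monoid $M$ is \emph{aperiodic} if, for some $m\geq1$, all $e\in M$
satisfy $e^m=e^{m+1}$. It \emph{recognizes} $L\subseteq\Sigma^*$ if
$L=h^{-1}(P)$ for a morphism $h\colon\Sigma^*\to M$ and a set $P\subseteq M$.

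\begin{theorem}[\cite{Sch65,MP71}, see also \cite{DiG08}]\label{thm:smp}
  A language is definable by an \FO sentence iff it is recognized by a finite
  aperiodic monoid. Both translations are effective.
\end{theorem}

Free variables are handled by the standard encoding. Let $U$ be a finite set of
variables, and let $\sigma$ be a valuation in $w=a_1\cdots a_n$ whose domain is
a subset of $U$. We write $w^\sigma$ for the word over $\Sigma\times2^U$ whose
$i$th letter is $(a_i,\sigma^{-1}(i))$, and we call the elements of
$\sigma^{-1}(i)$ the \emph{marks} at position $i$.

\begin{corollary}\label{cor:marks}
  Given finitely many \FO formulas with free variables in $U$, there are a
  morphism $h$ from $(\Sigma\times2^U)^*$ to a finite aperiodic monoid $M$ and,
  for each given formula $\psi$, a set $M_\psi\subseteq M$ such that
  \[
    w,\sigma\models\psi \iff h(w^\sigma)\in M_\psi
  \]
  whenever the domain of $\sigma$ lies in $U$ and contains the free variables of
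  $\psi$.
\end{corollary}

\begin{proof}
  Let $y_1,\ldots,y_k$ be the free variables of $\psi$. Apply
  Theorem~\ref{thm:smp} to the sentence over $\Sigma\times2^U$ saying that there
  are positions, marked $y_1,\ldots,y_k$ respectively, which satisfy $\psi$ in
  the underlying word over $\Sigma$. Then take the direct product of the
  resulting monoids.
\end{proof}

\section{Weighted Automata}\label{sec:wa}

The definitions in this section and the next are those of \cite{DG19}. We write
$\N\langle\R^+\rangle$ for the set of finite multisets of nonempty sequences of
weights, $\uplus$ for multiset union, and $\#S$ for the size of a multiset $S$,
counting multiplicities.

A \emph{weighted automaton} $\A=(Q,\Sigma,\Delta,\wt,I,F)$ has a finite set $Q$
of states, transitions $\Delta\subseteq Q\times\Sigma\times Q$, weights
$\wt\colon\Delta\to\R$, and sets $I,F\subseteq Q$ of initial and final states. A
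\emph{run} on $a_1\cdots a_n$ from $q_0$ to $q_n$ is a sequence
$\rho=\delta_1\cdots\delta_n$ of transitions $\delta_i=(q_{i-1},a_i,q_i)$. It is
\emph{accepting} if $q_0\in I$ and $q_n\in F$. We put
$\wt(\rho)=\wt(\delta_1)\cdots\wt(\delta_n)$. The \emph{abstract semantics} of
$\A$ maps $w\in\Sigma^+$ to
\[
  \usem{\A}(w)=\multiset{\wt(\rho)\mid\rho\text{ is an accepting run on }w}\,.
\]
Thus $\#\usem{\A}(w)$ is the number of accepting runs on $w$. We call $\A$
\emph{polynomially ambiguous}, \emph{finitely ambiguous}, \emph{$K$-ambiguous} or
\emph{unambiguous} if this number is bounded by a polynomial in $|w|$, by some
constant, by $K$ or by $1$, respectively. In particular, these properties depend
only on the function $\usem{\A}$.

Let $L_{p,q}$ be the set of words having a run from $p$ to $q$, where the empty
run from $p$ to $p$ is allowed. We call $\A$ \emph{aperiodic} if there is an
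$N\geq1$ such that $u^N\in L_{p,q}\iff u^{N+1}\in L_{p,q}$ for all
$u\in\Sigma^+$ and $p,q\in Q$. This says that the \emph{transition monoid},
formed by the relations $\{(p,q)\mid u\in L_{p,q}\}$ for $u\in\Sigma^*$, is
aperiodic. This monoid recognizes each $L_{p,q}$. Since $N$ may be replaced by
any larger number, a finite disjoint union of aperiodic automata is aperiodic.
Its semantics is the multiset union of their semantics.

We need only one consequence of polynomial ambiguity.

\begin{lemma}\label{lem:loops}
  Let $\A$ be polynomially ambiguous, and let $p$ be a state on an accepting
  run. Then every word has at most one run from $p$ to $p$.
\end{lemma}

\begin{proof}
  Let $u$ lead from $I$ to $p$, and let $u'$ lead from $p$ to $F$. If $v$ had two
  runs from $p$ to $p$, then $uv^nu'$ would have at least $2^n$ accepting runs
  for every $n\geq1$.
\end{proof}

\section{Weighted First-Order Logic}\label{sec:wfo}

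\emph{Step formulas} $\Psi$ and \wFO \emph{formulas} $\Phi$ are generated by
\[
  \Psi ::= r \mid \ite{\varphi}{\Psi}{\Psi}
  \qquad\qquad
  \Phi ::= \zero \mid \Prod{x}\Psi \mid \ite{\varphi}{\Phi}{\Phi}
  \mid \Phi+\Phi \mid \Sum{x}\Phi
\]
where $r\in\R$, and where the \emph{tests} $\varphi$ are \FO formulas. They are
evaluated on a word $w\in\Sigma^+$ with a valuation $\sigma$ defined on their
free variables. On both levels, a conditional takes the value of its first
branch if $w,\sigma\models\varphi$, and that of its second branch otherwise.
With $\sem{r}(w,\sigma)=r$, this defines a weight $\sem{\Psi}(w,\sigma)$ for each
step formula. The remaining clauses for the multiset $\usem{\Phi}(w,\sigma)$ are
$\usem{\zero}(w,\sigma)=\emptyset$ and
\begin{align*}
  \usem{\Prod{x}\Psi}(w,\sigma) &= \multiset{r_1\cdots r_{|w|}}
    \quad\text{with } r_i=\sem{\Psi}(w,\sigma[x\mapsto i])\,,\\
  \usem{\Phi_1+\Phi_2}(w,\sigma) &=
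    \usem{\Phi_1}(w,\sigma)\uplus\usem{\Phi_2}(w,\sigma)\,,\\
  \usem{\Sum{x}\Phi}(w,\sigma) &=
    \textstyle\biguplus_{i\in\pos(w)}\usem{\Phi}(w,\sigma[x\mapsto i])\,.
\end{align*}
For sentences we omit $\sigma$. Formulas with the same semantics are
\emph{equivalent}.

A \emph{block} is a formula
$\Sum{y_1}\cdots\Sum{y_d}(\ite{\varphi}{\Prod{x}\Psi}{\zero})$ with $d\geq0$ and
distinct variables $y_1,\ldots,y_d,x$. We call $\varphi$ its \emph{guard}.

\begin{lemma}\label{lem:nf}
  Every \wFO formula is equivalent to a finite sum of blocks with no new free
  variables. Here the empty sum is $\zero$.
\end{lemma}

\begin{proof}
  We use structural induction, renaming bound variables to avoid clashes. The
  cases $\zero$ and $+$ are clear, and $\Prod{x}\Psi$ is equivalent to a block
  with $d=0$ and guard $\top$. The operator $\Sum{y}$ distributes over finite
  sums. For $\ite{\varphi}{\Phi_1}{\Phi_2}$, conjoin $\varphi$ to the guards of
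  the blocks of $\Phi_1$, conjoin $\neg\varphi$ to those of $\Phi_2$, and add all
  these blocks.
\end{proof}

Let a sentence $\Phi$ be a sum of $k$ blocks, the $j$th of which has the tuple
$\bar y_j$ of summation variables, the guard $\varphi_j$ and the product
$\Prod{x}\Psi_j$. A \emph{witness} of $\Phi$ on $w$ is a pair $(j,\sigma)$, where
$\sigma$ is a valuation of exactly the variables $\bar y_j$ and
$w,\sigma\models\varphi_j$. Its \emph{value} is the unique sequence in
$\usem{\Prod{x}\Psi_j}(w,\sigma)$. By the definition of the semantics,
\begin{equation}\label{eq:witness}
  \usem{\Phi}(w)\text{ is the multiset of the values of the witnesses of }
  \Phi\text{ on }w\,.
\end{equation}

\section{Finitely ambiguous Weighted FO}\label{sec:bounded}

We first show that first-order sums are superfluous in a sentence whose
multisets have bounded size. A formula is \emph{sum-free} if it contains neither
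$+$ nor any $\Sum{y}$.

\begin{theorem}\label{thm:bounded}
  Let $K\geq1$, and let $\Phi$ be a \wFO sentence with $\#\usem{\Phi}(w)\leq K$
  for all $w\in\Sigma^+$. Then we can construct sum-free sentences
  $\Phi_1,\ldots,\Phi_K$ such that $\Phi$ is equivalent to
  $\Phi_1+\cdots+\Phi_K$.
\end{theorem}

For instance, suppose that a sum $\Sum{y}$ is guarded by ``$y$ is the first or
the last $b$''. We obtain the contribution of the first $b$ without summing, by
replacing a test such as $x\leq y$ with
$\exists y\,(\text{$y$ is the first $b$}\wedge x\leq y)$. The proof does this for
the least witness in general.

\begin{proof}
  By Lemma~\ref{lem:nf}, we may assume that $\Phi$ is a sum of $k$ blocks, with
  the notation above. Order the witnesses $(j,\sigma)$ on a word first by $j$,
  and then lexicographically by the tuple $\sigma(\bar y_j)$. Then $(j,\sigma)$
  is the least witness on $w$ iff $w,\sigma$ satisfies the \FO formula
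  \[
    \mu_j \;=\; \varphi_j(\bar y_j)
    \;\wedge\; \bigwedge_{i<j}\neg\exists\bar y_i\,\varphi_i(\bar y_i)
    \;\wedge\; \neg\exists\bar z\,
      \big(\bar z<_{\mathrm{lex}}\bar y_j\wedge\varphi_j(\bar z)\big)\,.
  \]
  (For empty tuples, quantifiers are omitted and $<_{\mathrm{lex}}$ is false.)
  Obtain $\Psi'_j$ from $\Psi_j$ by replacing each test $\psi$ with
  $\exists\bar y_j\,(\mu_j\wedge\psi)$. If $(j,\sigma)$ is the least witness on
  $w$, then $\sigma$ is the only valuation of $\bar y_j$ satisfying $\mu_j$, and
  so $\usem{\Prod{x}\Psi'_j}(w)=\usem{\Prod{x}\Psi_j}(w,\sigma)$. Hence the
  sum-free sentence
  \[
    \Phi_1 \;=\; \ite{(\exists\bar y_1\,\mu_1)}{\Prod{x}\Psi'_1}{}
    \;\cdots\;
    \ite{(\exists\bar y_k\,\mu_k)}{\Prod{x}\Psi'_k}{\zero}
  \]
  yields the value of the least witness if there is a witness, and $\emptyset$
  otherwise.

  Let $\Phi'$ be $\Phi$ with each guard $\varphi_j$ replaced by
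  $\varphi_j\wedge\neg\mu_j$. This deletes exactly the least witness, if any. By
  \eqref{eq:witness}, $\Phi$ is equivalent to $\Phi_1+\Phi'$, and $\Phi'$ has at
  most $K-1$ witnesses on each word. Repeat the construction with $\Phi'$. After
  $K$ rounds, the remainder has no witnesses and can be dropped.
\end{proof}

\section{From Weighted Automata to Weighted FO}\label{sec:wa2wfo}

\begin{theorem}\label{thm:wa2wfo}
  From an aperiodic polynomially ambiguous weighted automaton $\A$, we can
  construct a \wFO sentence $\Phi$ with $\usem{\Phi}=\usem{\A}$.
\end{theorem}

An example shows how runs will be recovered. Take an automaton with initial
state $0$, final state $1$, loops on $a,b,c$ at $0$, and the further transitions
$(0,a,1)$, $(1,a,1)$, $(1,b,2)$, $(2,a,2)$, $(2,c,1)$. Consider the accepting run
on $w=aabacabaca$ which leaves state $0$ at once. It takes $\delta=(1,a,1)$ first
at position $2$ and last at position $10$. To decide whether an $a$ at a position
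$j$ in between is read by $\delta$, we test whether $w[2,j-1]$ and $w[j+1,9]$
both lie in $L_{1,1}=(a+ba^*c)^*$. This correctly selects $j=6$ and rejects
$j=4$ and $j=8$.

\begin{proof}[Proof of Theorem~\ref{thm:wa2wfo}]
  Let $\A=(Q,\Sigma,\Delta,\wt,I,F)$. By Theorem~\ref{thm:smp}, each $L_{p,q}$
  is defined by an \FO sentence. By restricting its quantifiers to an interval,
  we can express that the corresponding, possibly empty, factor of the input
  word $w$ lies in $L_{p,q}$. So, for each transition $\delta=(p,a,q)$, we have
  an \FO formula
  \begin{multline*}
    \theta_\delta(y,x,z) \;=\; P_a(x)\wedge\Big(x=z \;\vee{}\\
    \big(y\leq x<z \,\wedge\, w[y,x-1]\in L_{p,p}
    \,\wedge\, w[x+1,z-1]\in L_{q,p}\big)\Big)\,.
  \end{multline*}

  \begin{claim}\label{claim:decode}
    Let $\delta_1\cdots\delta_n$ be an accepting run on $w$ in which $\delta$
    occurs first at position $i$ and last at position $k$. For all
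    $j\in\pos(w)$, we have $w\models\theta_\delta(i,j,k)$ iff $\delta_j=\delta$.
  \end{claim}

  \begin{claimproof}
    Both sides are false if $j<i$ or $j>k$, and both are true if $j=k$. For
    $i\leq j<k$, the formula says that \emph{some} run from $p$ to $p$ on
    $w[i,k-1]$ takes $\delta$ at position $j$ of $w$. Since $\delta_i$ and
    $\delta_k$ both start in $p$, the sequence $\delta_i\cdots\delta_{k-1}$ is a
    run from $p$ to $p$ on this factor. By Lemma~\ref{lem:loops}, it is the only
    one.
  \end{claimproof}

  For each nonempty set $D\subseteq\Delta$, we build a block describing the runs
  whose set of transitions is $D$. Its summation variables are $y_\delta$ and
  $z_\delta$ for $\delta\in D$. Write $X_\delta(x)$ for
  $\theta_\delta(y_\delta,x,z_\delta)$. The guard is the conjunction of the
  following first-order conditions, with $\delta,\delta'$ ranging over $D$.
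  \begin{enumerate}
    \item Each position satisfies $X_\delta$ for exactly one $\delta$.
    \item If $X_\delta$ holds at a position and $X_{\delta'}$ at the next one,
    then $\delta'$ starts where $\delta$ ends. If $X_\delta$ holds at the first
    position, then $\delta$ starts in $I$. If $X_\delta$ holds at the last
    position, then $\delta$ ends in $F$.
    \item For each $\delta$, the first position satisfying $X_\delta$ is
    $y_\delta$, and the last one is $z_\delta$.
  \end{enumerate}
  With $D=\{\delta^1,\ldots,\delta^\ell\}$, the step formula of the block is
  \[
    \ite{X_{\delta^1}(x)}{\wt(\delta^1)}{}\;\cdots\;
    \ite{X_{\delta^{\ell-1}}(x)}{\wt(\delta^{\ell-1})}{\wt(\delta^\ell)}\,.
  \]
  Let $\Phi$ be the sum of these blocks.

  Consider a witness $(D,\sigma)$ of $\Phi$ on $w$. By condition~1, each position
  $j$ satisfies $X_{\delta_j}$ for a unique $\delta_j\in D$. By condition~2 and
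  the conjunct $P_a(x)$ of $\theta_\delta$, the sequence
  $\rho=\delta_1\cdots\delta_{|w|}$ is an accepting run on $w$. The value of the
  witness is $\wt(\rho)$.

  The map $(D,\sigma)\mapsto\rho$ is injective: by condition~3, $D$ is the set of
  transitions of $\rho$, and $\sigma$ gives their first and last occurrences. It
  is also surjective. Given an accepting run $\rho$ on $w$, define $D$ and
  $\sigma$ in this way. By Claim~\ref{claim:decode}, each $X_\delta$ holds exactly
  where $\rho$ takes $\delta$. Hence conditions 1--3 hold and $(D,\sigma)$ is
  mapped to $\rho$. Now \eqref{eq:witness} gives $\usem{\Phi}=\usem{\A}$.
\end{proof}

\section{From Weighted FO to Weighted Automata}\label{sec:wfo2wa}

\begin{theorem}\label{thm:wfo2wa}
  From a \wFO sentence $\Phi$, we can construct an aperiodic weighted automaton
  $\A$ with $\usem{\A}=\usem{\Phi}$.
\end{theorem}

The automaton places the summation variables as marks on its input. In a state
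$(s,Y,t)$, the set $Y$ contains the variables placed so far, while $s$ and $t$
are the images in a monoid of the marked prefix and the marked suffix. These two
images and the current marked letter decide every test at the current position.

\begin{proof}
  By Lemma~\ref{lem:nf} and closure under disjoint union, it suffices to treat
  one block
  $\Phi=\Sum{y_1}\cdots\Sum{y_d}(\ite{\varphi}{\Prod{x}\Psi}{\zero})$. (For
  $\zero$, take an automaton without transitions.) Put $V=\{y_1,\ldots,y_d\}$.
  Apply Corollary~\ref{cor:marks}, with $U=V\cup\{x\}$, to $\varphi$ and the
  tests of $\Psi$. This gives a morphism $h$ into a finite aperiodic monoid $M$.
  For $e\in M$, let $g(e)$ be the weight selected by $\Psi$ when each test $\psi$
  is read as ``$e\in M_\psi$''. For all $w\in\Sigma^+$ and
  $\tau\colon U\to\pos(w)$, we then have
  \begin{equation}\label{eq:g}
    \sem{\Psi}(w,\tau)=g(h(w^\tau))\,.
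  \end{equation}

  The automaton $\A$ has the states $Q=M\times2^V\times M$, with
  $I=\{1\}\times\{\emptyset\}\times M_\varphi$ and $F=M\times\{V\}\times\{1\}$.
  For all $s,t\in M$, $a\in\Sigma$ and disjoint $Y,Z\subseteq V$, it has the
  transition
  \[
    \big(s,\;Y,\;h(a,Z)\,t\big)\xrightarrow{\;a\;}
    \big(s\,h(a,Z),\;Y\cup Z,\;t\big)
    \quad\text{of weight}\quad g\big(s\,h(a,Z\cup\{x\})\,t\big)\,.
  \]
  The weight is well defined, since the transition determines $s$, $t$, $a$
  and $Z$.

  \begin{claim}\label{claim:runs}
    Let $w\in\Sigma^+$. A run on $w$ from $(s,Y,t)$ to $(s',Y',t')$ can exist
    only if $Y\subseteq Y'$. In that case, these runs correspond bijectively to
    the valuations $\sigma\colon Y'\setminus Y\to\pos(w)$ with
    \begin{equation}\label{eq:ends}
      s'=s\,h(w^\sigma)\qquad\text{and}\qquad t=h(w^\sigma)\,t'\,.
    \end{equation}
    If $w^\sigma=b_1\cdots b_n$ with $b_i=(a_i,Z_i)$, then the state of the
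    corresponding run after $i$ letters is
    \begin{equation}\label{eq:state}
      \big(s\,h(b_1\cdots b_i),\;\;Y\cup Z_1\cup\cdots\cup Z_i,\;\;
      h(b_{i+1}\cdots b_n)\,t'\big)\,.
    \end{equation}
  \end{claim}

  \begin{claimproof}
    Along a run, the middle component grows by pairwise disjoint sets
    $Z_1,\ldots,Z_n$ with union $Y'\setminus Y$. These sets define $\sigma$.
    Computing the first component from the left and the third from the right
    gives \eqref{eq:state}. So $\sigma$ determines the run, and the cases $i=n$
    and $i=0$ give \eqref{eq:ends}. Conversely, if $\sigma$ satisfies
    \eqref{eq:ends}, then the states \eqref{eq:state} form a run with the
    required ends whose valuation is $\sigma$.
  \end{claimproof}

  For a run from $(1,\emptyset,t)$ to $(s',V,1)$, the equations \eqref{eq:ends}
  read $s'=t=h(w^\sigma)$. Hence the accepting runs on $w$ correspond bijectively
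  to the valuations $\sigma\colon V\to\pos(w)$ with $h(w^\sigma)\in M_\varphi$,
  that is, to the witnesses of $\Phi$. By \eqref{eq:state} and \eqref{eq:g}, the
  $i$th transition of the run for $\sigma$ has weight
  \[
    g\big(h(b_1\cdots b_{i-1})\;h(a_i,Z_i\cup\{x\})\;h(b_{i+1}\cdots b_n)\big)
    =\sem{\Psi}(w,\sigma[x\mapsto i])\,.
  \]
  Therefore $\usem{\A}=\usem{\Phi}$ by \eqref{eq:witness}.

  For aperiodicity, choose $m\geq1$ with $e^m=e^{m+1}$ for all $e\in M$, and put
  $N=(d+1)m+d$. For $W\subseteq V$, let
  $H_W(w)=\{h(w^\sigma)\mid\sigma\colon W\to\pos(w)\}$. By
  Claim~\ref{claim:runs}, these sets determine the pairs of states joined by a
  run on $w$. So it is enough to prove $H_W(u^N)=H_W(u^{N+1})$ for all
  $u\in\Sigma^+$ and $W\subseteq V$.

  A valuation of $W$ in a power of $u$ marks at most $d$ copies of $u$. The
  unmarked copies form at most $d+1$ stretches of consecutive copies, and each
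  unmarked copy has the same image $e$ under $h$. In $u^N$, some stretch has at
  least $m$ copies, and we insert one more into it. In $u^{N+1}$, some stretch has
  at least $m+1$ copies, and we delete one of them. As $e^m=e^{m+1}$, neither
  operation changes the image of the marked word. This proves both inclusions.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
  Let $f=\usem{\Phi}$ for a \wFO sentence $\Phi$. Theorem~\ref{thm:wfo2wa} gives
  an aperiodic automaton computing $f$, which necessarily has $\#f(w)$ accepting
  runs on $w$. Now $\zero$ and products yield multisets of size at most $1$, a
  conditional selects one of two multisets, $+$ unites two, and $\Sum{y}$ unites
  $|w|$ of them. By induction, $\#f(w)$ is bounded by a polynomial in $|w|$, by a
  constant if $\Phi$ has no first-order sums, and by $1$ if $\Phi$ is sum-free.
  This proves the three implications from right to left.

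  Conversely, let $f=\usem{\A}$ with $\A$ aperiodic and polynomially ambiguous.
  By Theorem~\ref{thm:wa2wfo}, a \wFO sentence defines $f$, which proves part~1.
  If $\A$ is $K$-ambiguous, Theorem~\ref{thm:bounded} turns this sentence into a
  sum of $K$ sum-free sentences. This proves part~2 and, with $K=1$, part~3.
\end{proof}

The decomposition theorem of \cite[Section~4]{DG19}, an ingredient of the
original proof, now follows at once.

\begin{corollary}
  For $K\geq1$, each aperiodic $K$-ambiguous weighted automaton has the same
  abstract semantics as a disjoint union of $K$ aperiodic unambiguous ones.
\end{corollary}

\begin{proof}
  Theorems~\ref{thm:wa2wfo} and~\ref{thm:bounded} give an equivalent sum of $K$
  sum-free sentences. Apply part~3 of Theorem~\ref{thm:main} to each of them.
\end{proof}

\begin{remark}
  All translations above are effective. As in \cite{DG19}, the automaton for a
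  sentence $\Phi$ has singly exponential size once complete deterministic
  aperiodic automata are given for the occurrences of tests in $\Phi$. Suppose
  that these have $n$ states in total. Lemma~\ref{lem:nf} produces one block for
  each product in $\Phi$, and its guard is a conjunction of tests and negated
  tests. We may therefore take for $M$ the product of the given transition
  monoids, so that $|M|\leq n^n$. A block with $d$ sums then contributes at most
  $2^dn^{2n}$ states.
\end{remark}

\section{Conclusion}

Both translations in Theorem~\ref{thm:main} come from a bijection between
accepting runs and tuples of positions satisfying first-order guards. In one
direction, the tuple lists the first and last occurrences of the transitions. In
the other, it lists the positions at which the automaton places its marks. The
statements on finite ambiguity and unambiguity require no further work on
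automata.

We did not aim at small formulas. The sentence of Theorem~\ref{thm:wa2wfo} nests
up to $2|\Delta|$ first-order sums, whereas the construction of Droste and Gastin
needs only one for each change of strongly connected component. Their
construction remains preferable when this nesting depth matters.

\end{document}
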